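\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\co}{\mathcal O}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\bfN}{\mathbf N}
\newcommand{\st}{\mathrm{st}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Hilbert $\ell$-class fields in Kummer towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ouyang, Xu and Zhang computed the $2$-class group of
$\Q(p^{1/2^n},\zeta_{2^{m+1}})$ for every $(n,m)$ when the prime $p$ is $2$
or is $3$ or $5$ modulo $8$, and for $(n,0)$, $(n,1)$ and $(1,m)$ when
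$p\equiv 7\bmod 16$. We give a short proof of their theorem by finding the
Hilbert $2$-class fields. Most cases follow from a single observation on
decomposition groups. The others follow from the ambiguous class number
formulas for quadratic extensions and the residue of one unit. The same
observation gives their results on $\ell$-class groups for odd $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Fix two prime numbers $\ell$ and $p$, possibly equal. The fields
$K_{n,m}=\Q(p^{1/\ell^n},\zeta_{2\ell^m})$, $n,m\ge0$, form a two-dimensional
Kummer tower. We write $h_{n,m}$ for the class number of $K_{n,m}$ and
$A_{n,m}$ for its $\ell$-class group.

We begin with $\ell=2$. The oddness of $h_{1,0}$ goes back to Gauss, and that
of $h_{0,m}$ to Weber. For the pure quartic field $K_{2,0}$, the results of
Parry \cite{Par80} include:
\begin{enumerate}
\item[(i)] $h_{2,0}$ is odd when $p=2$ or $p\equiv3,5\bmod 8$;
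\item[(ii)] $h_{2,0}\equiv 2\bmod 4$ when $p\equiv 7\bmod 16$.
\end{enumerate}
Li, Ouyang, Xu and Zhang extended these facts up the tower. Our purpose is to
give a simpler proof of their main theorem \cite[Theorem 1.1]{LOXZ}.

\begin{thm}[Li--Ouyang--Xu--Zhang]\label{thm:main}
Take $\ell=2$, so that $K_{n,m}=\Q(p^{1/2^n},\zeta_{2^{m+1}})$.

$(1)$ For $p=2$ and for $p\equiv3\bmod 8$, every $h_{n,m}$ is odd.

$(2)$ For $p\equiv5\bmod 8$, one has $2\parallel h_{n,m}$ when $n\ge2$ and
$m\ge1$, and $h_{n,m}$ is odd for all other $(n,m)$.

$(3)$ For $p\equiv7\bmod 16$, one has
\[ A_{n,0}\cong\Z/2\Z,\quad A_{n,1}\cong(\Z/2\Z)^2\quad(n\ge2),\qquad
   A_{1,m}\cong\Z/2^{m-1}\Z\quad(m\ge1). \]
\end{thm}

\begin{rmk}
Our proof also identifies the Hilbert $2$-class fields. Let $n\ge2$. For
$p\equiv5\bmod8$ and $m\ge1$, that of $K_{n,m}$ is its compositum with the
quartic subfield of $\Q(\zeta_p)$. For $p\equiv7\bmod16$, those of $K_{n,0}$
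and $K_{n,1}$ are $K_{n,0}(\sqrt2)$ and
$K_{n,1}(\sqrt\alpha,\sqrt{\bar\alpha})$, where $\alpha$ generates an odd power
of a prime of $\Q(\sqrt{-p})$ above $2$.
\end{rmk}

We turn to odd $\ell$. Here the method gives the other two theorems on class
groups in that paper \cite[Theorems 1.4 and 1.5]{LOXZ}, which we state together.

\begin{thm}[Li--Ouyang--Xu--Zhang]\label{thm:odd}
$(1)$ Let $\ell$ be an odd regular prime. If $p=\ell$, or if $p$ is a primitive
root modulo $\ell^2$, then no $h_{n,m}$ is divisible by $\ell$. For $\ell=3$
this covers $p=3$ and $p\equiv2,5\bmod9$.

$(2)$ Let $\ell=3$. If $p\equiv4,7\bmod9$ and $3$ is not a cube modulo $p$,
then $A_{n,m}$ has order $3$ whenever $n\ge1$ and $m\ge0$.
\end{thm}

The proof of Theorem~\ref{thm:main} in \cite{LOXZ} has two stages. The class
groups of several low layers are computed from the formulas of Chevalley and
Gras, by evaluating Hilbert symbols of orders $2$, $4$ and $8$ on explicit
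generators of unit groups. A stability theorem of Fukuda type then carries the
answers up the tower. Kida's formula for the $\lambda$-invariant of
$\Q(\sqrt{-p})$ and the value of the class number of
$\Q(\sqrt[4]2,\zeta_{16})$ are also used. The stability theorem has since been
reproved and generalized by Mizusawa--Yamamoto \cite{MY20}, Gras \cite{Gra21}
and Li \cite{Li25}, and Li notes that his version simplifies some proofs in
\cite{LOXZ}. These results improve the second stage, and take the first as
input.

We treat the layers directly, and need no stability theorem, no formula of Gras
or Kida, no Hilbert symbol of order above $2$ and no fundamental unit. The main
tool is Proposition~\ref{prop:key}. Under one inertness condition in a small
base field $F$, it places the Hilbert $\ell$-class field of every layer $K$
inside $KR$, for one fixed abelian extension $R$ of $F$. With $F=\Q$ this gives
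parts (1) and (2) of Theorem~\ref{thm:main}; for odd $p$ the condition is just
that $2$ is not a square modulo $p$. With $F=\Q(\sqrt{-p})$ it gives the groups
$A_{1,m}$ in part (3). For $A_{n,1}$ and $A_{n,0}$ we follow \cite{LOXZ} in
using ambiguous classes and the primes above $2$, but we start from an explicit
unramified extension. Its existence forces $i$ to be the norm of a unit of
$K_{2,1}$, and this one unit controls all higher layers.

The proof of Proposition~\ref{prop:key} adapts a classical argument of Iwasawa
\cite{Iwa56}, which is also one of the sources of \cite{MY20}. Its first step,
that one decomposition group fills the whole Galois group, is familiar from
Wingberg's Galois groups of local type \cite{Win99} and from the theory of
regular, $\ell$-rational and $2$-birational fields \cite{GJ89,JS97,BJ11}. We
use no result of these papers.

The standard facts we need are collected in \S2, and
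Proposition~\ref{prop:key} is proved in \S3. Theorem~\ref{thm:odd} is deduced
in \S4. Theorem~\ref{thm:main} is proved in \S5, which does not depend on \S4.

\section{Preliminaries}

\subsection{Notation and conventions}
Number fields are subfields of $\mathbb C$, the root $p^{1/\ell^n}$ is the
positive one, and a bar denotes complex conjugation. For a number field $K$, let
$E_K$ be its unit group, $A_K$ its $\ell$-class group and $H_K$ its Hilbert
$\ell$-class field. We abbreviate $E_{K_{n,m}}$ to $E_{n,m}$ and denote norms by
$\bfN$. A real place that becomes complex counts as ramified. An
$\ell$-extension is a finite Galois extension of $\ell$-power degree. For
$d\mid p-1$, let $C_d$ be the subfield of $\Q(\zeta_p)$ of degree $d$ over $\Q$.

For $r\ge\max(n,m,1)$, the field $K_{r,r}$ contains $K_{n,m}$ and is unramified
over $\Q$ outside $\{\ell,p,\infty\}$. It is an $\ell$-extension of
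$\Q(\zeta_\ell)$, which for $\ell=2$ is $\Q$.

\subsection{Class field theory}\label{sec:cft}
We use the following standard facts; see \cite[Chapters IV--VI]{Neu99}.

(a) The Artin map gives $A_K\cong\Gal(H_K/K)$. If $K/F$ is quadratic and
ramified at some place, then $\bfN\colon A_K\to A_F$ is onto.

(b) For a finite set $S$ of places of $F$, let $R(F,S)$ be the maximal abelian
pro-$\ell$ extension of $F$ unramified outside $S$. Suppose that $F$ is totally
imaginary, $A_F=0$ and $S$ consists of finite places. Then the local reciprocity
maps identify $\Gal(R(F,S)/F)$ with the largest pro-$\ell$ quotient of
$\prod_{v\in S}\co_{F_v}^\times$ in which $E_F$ has trivial image.

(c) The quadratic Hilbert symbols $(x,y)_v$ of $x,y\in F^\times$ are
bimultiplicative and satisfy $\prod_v(x,y)_v=1$. They are all trivial if $x$ is
a norm from $F(\sqrt y)$. If $v\nmid2$ is finite and $x$ is a unit at $v$, then
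$(x,y)_v=-1$ exactly when $y$ has odd valuation and $x$ is not a square modulo
$v$.

\subsection{A lemma on tame ramification}

\begin{lem}\label{lem:tame}
Suppose that $d=\ell^j>2$ divides $p-1$, and let $K=K_{n,m}$. Then $KC_d\ne K$,
and $KC_d/K$ is unramified at all finite places if and only if $n\ge j$.
\end{lem}

\begin{proof}
The prime $p$ is unramified in $K_{0,m}$, so by Eisenstein's criterion
$[K:K_{0,m}]=\ell^n$ and the primes of $K$ above $p$ have ramification index
$\ell^n$. The only prime number ramified in $C_d$ is $p$, which is tamely
ramified with index $d$. By Abhyankar's lemma its index in $KC_d$ is
$\mathrm{lcm}(\ell^n,d)$. This gives the second assertion.

For the first we may enlarge $K$ and assume $m\ge n\ge j$, so that $K/K_{0,m}$
is cyclic. If $C_d\subset K$, then $K_{0,m}C_d=K_{j,m}$, as both have degree $d$
over $K_{0,m}$. Then $K_{j,m}$ is abelian over $\Q$, although its subfield
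$\Q(p^{1/d})$ is not normal.
\end{proof}

\subsection{Ambiguous classes in quadratic extensions}
Let $\ell=2$, and let $K/F$ be a quadratic extension with group $G$ in which
exactly $t$ places of $F$ ramify. Let $A_K^{\st}\subset A_K^G$ consist of the
classes that contain a $G$-invariant ideal. The $2$-parts of the two classical
ambiguous class number formulas \cite[Theorem 1]{Lem13} read
\begin{align}
|A_K^G|&=\frac{2^{t-1}\,|A_F|}{[E_F:E_F\cap\bfN K^\times]},\label{eq:amb}\\
|A_K^{\st}|&=\frac{2^{t-1}\,|A_F|}{[E_F:\bfN E_K]}.\label{eq:st}
\end{align}

\section{A bound for Hilbert $\ell$-class fields}

We call a prime inert in an infinite extension if it is inert in every finite
subextension. In the trivial extension every prime is inert.

\begin{prop}\label{prop:key}
Let $F$ be a number field, $S$ a finite set of places of $F$, and $R=R(F,S)$.
Let $\fq\notin S$ be a prime of $F$ which is inert in $R$. Suppose that
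$F\subset K\subset L$, where $L/F$ is an $\ell$-extension unramified outside
$S\cup\{\fq\}$. Then $H_K\subset KR$. Hence $H_K$ is the maximal unramified
subextension of $KR/K$.
\end{prop}

\begin{proof}
The field $H_L$ contains $H_K$, and it is again an $\ell$-extension of $F$
unramified outside $S\cup\{\fq\}$. Put $G=\Gal(H_L/F)$, and let
$I\subset D\subset G$ be the inertia and decomposition groups of a prime $\fQ$
above $\fq$.

Suppose $D\ne G$. Since $G$ is an $\ell$-group, $D$ lies in a normal subgroup of
index $\ell$. The fixed field of that subgroup is a cyclic extension of $F$ of
degree $\ell$ in which $\fq$ splits. It is thus unramified outside $S$ and lies
in $R$, where $\fq$ is inert. This is a contradiction.

So $D=G$, and $I$ is normal in $G$ with cyclic quotient. Its fixed field $T$ is
then abelian over $F$ and unramified outside $S$, that is, $T\subset R$. Now
$\Gal(H_L/KT)=I\cap\Gal(H_L/K)$ is the inertia group of $\fQ$ over $K$, and this
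group fixes $H_K$. Therefore $H_K\subset KT\subset KR$.
\end{proof}

\section{The case of odd $\ell$}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Take $F=\Q(\zeta_\ell)$ and $\fq=(1-\zeta_\ell)$. Let $S$ be empty if $p=\ell$,
and the set of primes above $p$ otherwise. Since $\ell$ is regular, $A_F=0$. By
\S\ref{sec:cft}(b), the field $R=R(F,S)$ equals $F$ if $p=\ell$, and otherwise
$\Gal(R/F)$ is the $\ell$-part of $(\co_F/p)^\times$ modulo the image of $E_F$.
Note also that $A_{n,0}$ embeds in $A_{n,1}$, because $[K_{n,1}:K_{n,0}]$ is
prime to $\ell$.

(1) If $p$ is a primitive root modulo $\ell^2$, then $\co_F/p$ is a field and
$\ell\parallel p^{\ell-1}-1$. So $\zeta_\ell$ generates the $\ell$-part of
$(\co_F/p)^\times$, and again $R=F$. Proposition~\ref{prop:key} gives
$A_{n,m}=0$ for $m\ge1$, hence also for $m=0$.

(2) The $3$-part of $(\co_F/p)^\times\cong\F_p^\times\times\F_p^\times$ has
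order $9$, and the image of $\zeta_3$ has order $3$. Hence $R=FC_3$. As $3$ is
not a cube modulo $p$, it is inert in $C_3$, and so $\fq$ is inert in $R$.
Proposition~\ref{prop:key} gives $|A_{n,m}|\le3$ for $m\ge1$, hence also for
$m=0$. For $n\ge1$, Lemma~\ref{lem:tame} shows that $K_{n,m}C_3/K_{n,m}$ is an
unramified cyclic cubic extension, so equality holds.
\end{proof}

\section{The case $\ell=2$}

\subsection{The primes $p=2$ and $p\equiv3,5\bmod8$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
We apply Proposition~\ref{prop:key} with $F=\Q$, $\fq=(2)$ and $K=K_{n,m}$.
For $p=2$ take $S=\{\infty\}$. Then $R=\Q$, so $H_K=K$. Since $K_{0,m}$ does not
depend on $p$, this also settles $n=0$ for every $p$.

Now let $p\equiv3,5\bmod8$ and $n\ge1$, and take $S=\{p,\infty\}$. By the
Kronecker--Weber theorem, $R$ is the largest subfield of $\Q(\zeta_p)$ of
$2$-power degree. It is cyclic and totally imaginary, and $2$ is inert in it
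because $2$ is not a square modulo $p$. So $H_K$ is the maximal unramified
subextension of $KR/K$.

If $p\equiv3\bmod8$, then $R=\Q(\sqrt{-p})$ and $KR=K(i)$. This is $K$ when
$m\ge1$, and a quadratic extension ramified at the real places when $m=0$. In
both cases $H_K=K$.

If $p\equiv5\bmod8$, then $R=C_4$ contains $\sqrt p$, so $[KR:K]\le2$. By
Lemma~\ref{lem:tame} the degree is exactly $2$, and $KR/K$ is unramified at the
finite places if and only if $n\ge2$. It is unramified at the infinite places if
and only if $K$ has no real place, that is, $m\ge1$. So $[H_K:K]=2$ when $n\ge2$
and $m\ge1$, and $H_K=K$ otherwise.
\end{proof}

\subsection{The primes $p\equiv7\bmod16$}
From now on $p\equiv7\bmod16$ and $k=\Q(\sqrt{-p})$. The plan is as follows.
\begin{itemize}
\item A congruence in $k$ allows us to apply Proposition~\ref{prop:key} over
$k$, which gives $A_{1,m}$.
\item The same congruence yields an unramified biquadratic extension of
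$K_{n,1}$. Formulas \eqref{eq:amb} and \eqref{eq:st} show that it is the whole
Hilbert $2$-class field, and $A_{n,0}$ follows by taking norms.
\end{itemize}

The class number of $k$ is odd by genus theory, and $E_k=\{\pm1\}$. The prime
$2$ splits in $k$ as $\fq\bar\fq$, so $k_\fq=\Q_2$. Choose an odd integer
$h\ge3$ for which $\fq^h$ is principal, say $\fq^h=(\alpha)$. Then
$\alpha\bar\alpha=2^h$.

\begin{lem}\label{lem:alpha}
In $k_\fq=\Q_2$, each of $\sqrt{-p}$ and $\bar\alpha$ is congruent to $3$ or
$-3$ modulo $8$.
\end{lem}

\begin{proof}
For $\sqrt{-p}$ this holds because $-p\equiv9\bmod16$. Write
$\alpha=(a+b\sqrt{-p})/2$ with $a,b\in\Z$. Then
$a=\alpha+\bar\alpha\equiv\bar\alpha\bmod\fq^3$, so $a$ is odd. The equation
$a^2+pb^2=2^{h+2}$ shows that $b$ is odd and that $2$ is a square modulo every
prime factor of $b$. Hence $b\equiv\pm1\bmod8$ and
$a^2\equiv-p\equiv9\bmod16$, so $a\equiv\pm3\bmod8$.
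\end{proof}

The same elementary argument is applied to the equation $u^2-pv^2=2$ in
\cite[Lemma 5.5]{LOXZ}.

\begin{thm}\label{thm:cyc}
For every $m\ge1$, the group $A_{1,m}$ is cyclic of order $2^{m-1}$.
\end{thm}

\begin{proof}
Let $R=R(k,\{\fq\})$. By \S\ref{sec:cft}(b), the reciprocity map at $\fq$
identifies $\Gal(R/k)$ with $\Z_2^\times/\{\pm1\}$. Since
$\bar\fq^h=(\bar\alpha)$, global reciprocity shows that the $h$-th power of the
Frobenius of $\bar\fq$ corresponds to $\bar\alpha^{-1}$. This is a topological
generator by Lemma~\ref{lem:alpha}. Thus $\bar\fq$ is inert in $R$.

The field $K=K_{1,m}=k(\zeta_{2^{m+1}})$ is a $2$-extension of $k$, totally
ramified at $\fq$ and $\bar\fq$ and unramified elsewhere. By
Proposition~\ref{prop:key}, applied with the inert prime $\bar\fq$, the group
$A_{1,m}$ is the quotient of $\Gal(KR/K)$ by the inertia group of the unique
prime of $K$ above $\fq$. Ramification at $\bar\fq$ gives $K\cap R=k$, so
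restriction to $R$ identifies $\Gal(KR/K)$ with $\Z_2^\times/\{\pm1\}$. By local
class field theory, the inertia group is the image of the group of norms of
units from $\Q_2(\zeta_{2^{m+1}})$ to $\Q_2$, which is $1+2^{m+1}\Z_2$.
Therefore
\[ A_{1,m}\cong(\Z/2^{m+1}\Z)^\times/\{\pm1\}\cong\Z/2^{m-1}\Z.\qedhere \]
\end{proof}

We next record the ramification in the tower $\{K_{n,1}\}$. The prime $p$ is
inert in $K_{0,1}=\Q(i)$ and then totally ramified. So $K_{n,1}$ has one prime
$\fp_n=(p^{1/2^n})$ above $p$, with residue field $\F_{p^2}$ for every $n$. The
prime $2$ is totally ramified in $K_{n,0}$, by Eisenstein's criterion for
$(x+1)^{2^n}-p$. For $n\ge1$ we have $K_{n,1}=K_{n,0}k$, so the prime of
$K_{n,0}$ above $2$ splits in $K_{n,1}$ as $\fq_n\bar\fq_n$, where
$\fq_n\mid\fq$. The completions at these three primes are all isomorphic to one
totally ramified extension $\Omega_n$ of $\Q_2$ of degree $2^n$. It follows that
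the number of places ramified in $K_{n,1}/K_{n-1,1}$ is
\begin{equation}\label{eq:t}
t=1\quad\text{for } n=1,\qquad t=3\quad\text{for } n\ge2.
\end{equation}

\begin{lem}\label{lem:unr}
Let $n\ge2$ and $M_n=K_{n,1}(\sqrt\alpha,\sqrt{\bar\alpha})$.

$(1)$ $K_{n,0}(\sqrt2)/K_{n,0}$ is an unramified quadratic extension.

$(2)$ $M_n/K_{n,1}$ is unramified. Its Galois group is isomorphic to
$(\Z/2\Z)^2$ and is generated by the Frobenius elements of $\fq_n$ and
$\bar\fq_n$.
\end{lem}

\begin{proof}
Both extensions are unramified at the infinite places and at the odd primes.
The elements $-1$ and $2\sqrt{-p}=\bigl((1+i)p^{1/4}\bigr)^2$ are squares in
$K_{n,1}$. Together with Lemma~\ref{lem:alpha}, this shows that $2$,
$\sqrt{-p}$, $5$ and $\bar\alpha$ all lie in one square class of the completion
$\Omega_n$ at $\fq_n$. Hence $\alpha=2^h/\bar\alpha$ is a square there. As
$\Omega_n/\Q_2$ is totally ramified, $\Omega_n(\sqrt5)$ is the unramified
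quadratic extension of $\Omega_n$.

This proves (1). It also shows that $\fq_n$ splits in $K_{n,1}(\sqrt\alpha)$ and
is inert in $K_{n,1}(\sqrt{\bar\alpha})$. By complex conjugation the opposite
holds for $\bar\fq_n$, and (2) follows.
\end{proof}

\begin{thm}\label{thm:rad}
For every $n\ge2$, one has $A_{n,1}\cong(\Z/2\Z)^2$ and $A_{n,0}\cong\Z/2\Z$.
\end{thm}

\begin{proof}
Let $G_n=\Gal(K_{n,1}/K_{n-1,1})$, and form $A_{n,1}^{\st}$ with respect to this
group. Let $c_n,\bar c_n\in A_{n,1}$ be the $2$-primary components of the
classes of $\fq_n,\bar\fq_n$. For $n\ge2$ these two primes are ramified over
$K_{n-1,1}$, so $c_n,\bar c_n\in A_{n,1}^{\st}$.

\smallskip\noindent\textbf{Step 1}: \emph{If $n\ge2$ and
$|A_{n,1}^{G_n}|\le4$, then}
\begin{equation}\label{eq:goal}
A_{n,1}=A_{n,1}^{\st}=\langle c_n,\bar c_n\rangle\cong(\Z/2\Z)^2.
\end{equation}

Let $B$ be the kernel of the Artin map $A_{n,1}\to\Gal(M_n/K_{n,1})$. It is
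stable under $G_n$, since $M_n/K_{n-1,1}$ is Galois. By Lemma~\ref{lem:unr}, the
subgroup $\langle c_n,\bar c_n\rangle$ of $A_{n,1}^{G_n}$ already maps onto the
target, which has order $4$. So the map is injective on $A_{n,1}^{G_n}$, that
is, $B^{G_n}=0$. Since $|B|\equiv|B^{G_n}|\bmod2$, we get $B=0$, and
\eqref{eq:goal} follows.

\smallskip\noindent\textbf{Step 2}: \emph{\eqref{eq:goal} holds for $n=2$, and
some unit $\xi\in E_{2,1}$ is not a square modulo $\fp_2$.}

We have $A_{0,1}=0$, and $A_{1,1}=0$ by Theorem~\ref{thm:cyc}. By \eqref{eq:amb}
and \eqref{eq:t}, $|A_{2,1}^{G_2}|\le4$, so Step 1 applies and
$|A_{2,1}^{\st}|=4$. Formula \eqref{eq:st}, for $K_{1,1}/K_{0,1}$ and for
$K_{2,1}/K_{1,1}$, now gives
\[ E_{0,1}=\bfN E_{1,1},\qquad E_{1,1}=\bfN E_{2,1}. \]
Hence some $\xi\in E_{2,1}$ has norm $i$ in $K_{0,1}$. The extension
$K_{2,1}/K_{0,1}$ is cyclic of degree $4$ and totally ramified at $\fp_2$, so
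the four conjugates of $\xi$ are congruent modulo $\fp_2$. Thus
$\xi^4\equiv i\bmod\fp_2$. As $(p^2-1)/8\equiv2\bmod4$, we obtain
\[ \xi^{(p^2-1)/2}\equiv i^{(p^2-1)/8}=-1\bmod\fp_2. \]

\smallskip\noindent\textbf{Step 3}: \emph{\eqref{eq:goal} holds for all
$n\ge2$.}

Assume it for $n$. Put $\varpi=p^{1/2^n}$, and use the Hilbert symbols of
$K_{n,1}$ to define
\[ \rho\colon E_{n,1}\longrightarrow\{\pm1\}^2,\qquad
   x\longmapsto\bigl((x,\varpi)_{\fq_n},\,(x,\varpi)_{\bar\fq_n}\bigr). \]
The primes $\fp_n=(\varpi)$ and $\fp_2$ have the same residue field, so
$(\xi,\varpi)_{\fp_n}=-1$ by Step 2. At every other place not above $2$ the
symbol of $\xi$ and $\varpi$ is trivial. By the product formula, $\rho(\xi)$ is
one of $(1,-1)$ and $(-1,1)$. Complex conjugation fixes $\varpi$ and exchanges
$\fq_n$ and $\bar\fq_n$, so $\rho(\bar\xi)$ is the other one. Thus $\rho$ is
onto. It is trivial on norms from $K_{n+1,1}=K_{n,1}(\sqrt\varpi)$, whence
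\[ [E_{n,1}:E_{n,1}\cap\bfN K_{n+1,1}^\times]\ge4. \]
By \eqref{eq:amb} and \eqref{eq:t}, $|A_{n+1,1}^{G_{n+1}}|\le|A_{n,1}|=4$, and
Step 1 completes the induction.

\smallskip
Finally, $K_{n,1}/K_{n,0}$ is ramified at the real places, so
$\bfN\colon A_{n,1}\to A_{n,0}$ is onto. The generators $c_n$ and $\bar c_n$
have order $2$ and the same norm, so $|A_{n,0}|\le2$. Equality holds by
Lemma~\ref{lem:unr}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The groups $A_{1,m}$ are given by Theorem~\ref{thm:cyc}, and the groups
$A_{n,0}$ and $A_{n,1}$ by Theorem~\ref{thm:rad}.
\end{proof}

\begin{rmk}
The product $\xi\bar\xi$ is a totally positive unit of $\Q(\sqrt[4]p)$, and
$\xi\bar\xi\equiv\xi^{p+1}\equiv i^{(p+1)/4}=-1\bmod\fp_2$. In
\cite[Theorem 1.2]{LOXZ}, the existence of a totally positive unit congruent to
$-1$ is deduced from Theorem~\ref{thm:main}. The argument above runs in the
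opposite direction.
\end{rmk}

\end{document}
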